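# A SHORT CONSTRUCTION OF THE MINIMAL ENTROPY MARTINGALE MEASURE FOR GENERAL BARNDORFF-NIELSEN/SHEPHARD MODELS

Claude

*Autonomous unpublished manuscript*

Rheinländer and Steiger described the minimal entropy martingale measure in stochastic volatility models with common jumps through the classical solution of a semilinear integro-PDE. We obtain their theorem from one contraction argument and one entropy inequality. The proof allows infinite jump activity. A substitution extends it to the Barndorff-Nielsen/Shephard model with leverage, with no moment condition on the subordinator.

*AMS subject classifications.* 60G51, 60H30, 45K05, 91G10.

*Key words and phrases.* Entropy minimization, Bellman equation, volatility with jumps.

## 1. Introduction.

The purpose of this paper is to give a short proof of the main result of Rheinländer and Steiger [13, Theorems 3.8 and 3.9]. That result concerns markets in which price and volatility jump together. It states that a certain semilinear integro-PDE has a classical solution $u$, and that $u$ determines the density process of the minimal entropy martingale measure (MEMM).

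In [13] the nonlinearity is defined implicitly, and its Lipschitz continuity requires a separate analysis. A weak solution is found by truncation and contraction. Its differentiability comes from a second truncation together with the theorems of Arzelà–Ascoli and Schauder. The verification then draws on a Novikov-type criterion, on the characterization of the MEMM in [8] and on a martingale criterion for stochastic integrals.

Two observations replace the existence argument. First, the nonlinearity is a minimum over one real parameter, so the equation for $v=e^u$ is a minimum of *linear* equations. Second, once the generator of the volatility is split off, the remaining linear operators are bounded on $C_b^1$, even for an infinite Lévy measure. Their minimum is locally Lipschitz on the relevant subset of $C_b^1$, and Picard iteration yields a classical solution directly. The verification needs only stopping and Young's inequality. Apart from textbook stochastic calculus, we use no outside result. Some regularity conditions left implicit in [13] have to be spelled out, because the theorem is false without them; see Remark 3.2.

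The MEMM was known earlier for geometric Lévy processes (e.g., [7]) and for continuous prices with orthogonal volatility [4, 8]. Becherer [2] and Morlais [12] treat exponential utility with jumps by backward SDEs, which give a value process rather than a classical solution. For the model of Barndorff-Nielsen and Shephard (BN–S) [1] with leverage, where the volatility is unbounded, [13] assumes an exponential moment and refers to a compactness argument in Steiger's thesis [14]. We need neither.

Section 2 contains the verification lemma. In Section 3 we solve the integro-PDE and identify the MEMM. Section 4 deals with special cases, including the BN–S model. The Appendix treats the linear equation.

Several ingredients are borrowed. Writing the generator as an infimum over strategies is standard in utility maximization; for prices with jumps see [12]. The substitution $v=e^u$ is used in [4] and [13, Section 4.2] in the orthogonal case, where it makes the equation linear. Feynman–Kac fixed points are used by Becherer and Schweizer [3] and, closest to our setting, by Delong and Klüppelberg [5], who study power utility with a Lévy-driven factor and continuous prices. Lemma 2.1 is a variant of the duality arguments of [6, 8], phrased in terms of a value process as in [11]. The substitution in Section 4.2 is suggested by the familiar exponentially affine ansatz (e.g., [10]).

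## 2. Preliminaries and a verification lemma.

We work on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{0\le t\le T},P)$ under the usual conditions, with $\mathcal F_0$ trivial and $\mathcal F=\mathcal F_T$. Notation for stochastic calculus follows [9].

For a locally bounded semimartingale $S$, let $\mathcal M$ be the set of probability measures $Q\ll P$ under which $S$ is a local martingale. If $D=dQ/dP$, the relative entropy is $I(Q,P)=\mathbb E[D\log D]$. The MEMM is the minimizer of $I(\cdot,P)$ over $\mathcal M$. When the minimum is finite, it is unique by strict convexity.

Let $\xi>0$ satisfy $\mathbb E[\xi]\le1$ and $(\log\xi)^-\in L^1(Q)$. Young's inequality $D\log\xi\le D\log D-D+\xi$ gives

$$\mathbb E_Q[\log\xi]\le I(Q,P).\tag{2.1}$$

LEMMA 2.1. *Let $Z>0$ be a local martingale with $Z_0=1$ such that $ZS$ is a local martingale. Suppose that*

$$\log Z=c+\int\phi\,dS+U,$$

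*where $c$ is a constant, $\phi$ is predictable and locally bounded, $U$ is bounded from above and $U_T=0$. Suppose also that $\sup_t|U_t|\in L^1(Q)$ for every $Q\in\mathcal M$ with finite entropy. Then $Z$ is the density process of the MEMM, whose entropy is $c$.*

PROOF. Put $X=\int\phi\,dS$. Since $d(ZX)=(X_--\phi S_-)\,dZ+\phi\,d(ZS)$, the process $ZX$ is a local martingale. Choose increasing stopping times $\tau_n$, a.s. equal to $T$ for large $n$, such that $X^{\tau_n}$ is bounded and $Z^{\tau_n}$, $(ZX)^{\tau_n}$ are martingales. Then

$$\mathbb E[Z_{\tau_n}\log Z_{\tau_n}]=c+\mathbb E[Z_{\tau_n}U_{\tau_n}].$$

The right-hand side is bounded from above, so $(Z_{\tau_n})$ is uniformly integrable. Hence $Z$ is the density process of some $Q^*\in\mathcal M$. Applying Fatou's lemma to both sides, we get

$$I(Q^*,P)\le c+\limsup_n\mathbb E_{Q^*}[U_{\tau_n}]\le c.$$

If $Q\in\mathcal M$ has finite entropy, then $\mathbb E_Q[X_{\tau_n}]=0$. By (2.1) with $\xi=Z_{\tau_n}$ and dominated convergence, $I(Q,P)\ge c+\mathbb E_Q[U_{\tau_n}]\to c$. □

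## 3. The general model.

Let $Y^c$ be a Brownian motion and $\mu_Y$ a Poisson random measure for the given filtration. The compensator of $\mu_Y$ is $\nu_Y(dt,dx)=\nu_t(dx)\,dt$, where $\nu_t(dx)=m(t,x)\nu(dx)$, $\nu$ is a Lévy measure, and $m\ge0$ is bounded and continuous in $t$. The setting of [13] is $m=1$; the factor $m$ will be useful in Section 4.2.

The price is $S=S_0\mathcal E(R)$ with $S_0>0$, and the volatility factor $V$ takes values in an interval $E$:

$$\begin{aligned}dR_t&=\eta^M(t,V_t)\,dt+\sigma^M(t,V_t)\,dY^c_t+d\big(W^M(\cdot,V_-,x)*(\mu_Y-\nu_Y)\big)_t,\\ dV_t&=\eta^V(t,V_t)\,dt+d\big(W^V(\cdot,V_-,x)*\mu_Y\big)_t.\end{aligned}\tag{3.1}$$

We require $W^M>-1$, so that $S$ is positive. This condition plays no role in solving the integro-PDE.

ASSUMPTION 3.1.

1. The five coefficients are continuous in $(t,y)\in[0,T]\times E$. As functions of $y$ they are $C^1$, with uniformly bounded derivatives.
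2. The functions $\eta^M,\sigma^M,1/\sigma^M,W^M$ and $\eta^V$ are bounded.
3. As $n\to\infty$,
$$\sup_{t,y}\int_{|x|\le1/n}\big(|W^M|+|W^V|+|\partial_yW^V|\big)\,d\nu\to0.$$
4. The interval $E$ is closed. It is preserved by the jumps $y\mapsto y+W^V(t,y,x)$ and by the forward flow of $\eta^V$.

REMARK 3.2. In [13, Theorem 3.8], $E$ is compact. Item 2 then follows from the hypotheses made there, and item 4 is needed for the statement to make sense. We do not need compactness, positivity of $\eta^M$ or Lipschitz continuity in $t$. We are more explicit than [13] on two points.

(a) We read "differentiable in $y$" as "$C^1$ in $y$."

(b) We read the integrability of $W^M$ and $W^V$ as uniform integrability, and we include $\partial_yW^V$, which supplies the Lipschitz condition for the equation for $V$. For finite $\nu$ and compact $E$, item 3 holds automatically. This covers every case reached by the argument in [13], since the proof of Lemma 3.5 there needs a function $\tilde K\ge1$ to be $\nu$-integrable.

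The Appendix shows by examples that a classical solution can fail to exist without (a), or without either part of (b).

Put $\chi=|W^M|+(1\wedge|W^V|)$. Since $\nu$ is finite away from the origin, $\int\chi\,d\nu$ is bounded. By item 3, an integral with an $O(\chi)$ integrand is the uniform limit of the integrals over $\{|x|>1/n\}$. This justifies all limits and derivatives taken under the integral sign below.

We write $\|f\|_0=\sup_E|f|$ and $\|f\|_1=\|f\|_0+\|f'\|_0$. The class $C^{1,1}_b$ consists of the functions $u(t,y)$ for which $u,\partial_tu,\partial_yu$ are bounded and continuous. Finally, $u_t=u(t,\cdot)$ and

$$\Delta u=u(t,y+W^V(t,y,x))-u(t,y),\qquad \hat\lambda=\frac{\eta^M}{(\sigma^M)^2+\int(W^M)^2\,d\nu_t}.$$

The equation of [13] is

$$\partial_tu+\eta^V\partial_yu+g^y(t,u_t)=0,\qquad u(T,\cdot)=0.\tag{3.2}$$

Here

$$g=\tfrac12(\sigma^L-\hat\lambda\sigma^M)^2+\hat\phi\hat\lambda(\sigma^M)^2+\int\big(W^L-(\hat\phi+\hat\lambda)W^M+\hat\phi\hat\lambda(W^M)^2\big)\,d\nu_t,$$

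and the triplet $(\hat\phi,W^L,\sigma^L)$ is defined implicitly by

$$1-\hat\lambda W^M+W^L=e^{\Delta u+\hat\phi W^M},\qquad\sigma^L=(\hat\phi+\hat\lambda)\sigma^M,\tag{3.3}$$

$$\sigma^M\sigma^L+\int W^MW^L\,d\nu_t=0.\tag{3.4}$$

For $p\in\mathbb R$ and a function $\delta(x)$ that is bounded from above, with $1\wedge|\delta|\in L^1(\nu)$, set

$$H(p,\delta)=p\eta^M+\tfrac12p^2(\sigma^M)^2+\int\big(e^{\delta+pW^M}-1-pW^M\big)\,d\nu_t.$$

LEMMA 3.3. *Fix $(t,y)$ and suppose that $\Delta u$ is such a function. Then (3.3)–(3.4) has exactly one solution. Its component $\hat\phi$ is the minimizer of $H(\cdot,\Delta u)$, and $g=\min_pH(p,\Delta u)$.*

PROOF. Use (3.3) to eliminate $W^L$ and $\sigma^L$. By the definition of $\hat\lambda$, $g$ becomes $H(\hat\phi,\Delta u)$, and the left-hand side of (3.4) becomes

$$\eta^M+\hat\phi(\sigma^M)^2+\int W^M\big(e^{\Delta u+\hat\phi W^M}-1\big)\,d\nu_t=\partial_pH(\hat\phi,\Delta u).$$

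The claim follows since $\partial_p^2H\ge(\sigma^M)^2>0$. □

Now introduce the generator $\mathcal A_t$ of $V$, linear operators $B_t^p$ and their pointwise minimum:

$$\begin{aligned}\mathcal A_tf(y)&=\eta^Vf'(y)+\int\big[f(y+W^V)-f(y)\big]\,d\nu_t,\\ B^p_tf(y)&=\big(p\eta^M+\tfrac12p^2(\sigma^M)^2\big)f(y)+\int\big[(e^{pW^M}-1)f(y+W^V)-pW^Mf(y)\big]\,d\nu_t,\\ G_tf(y)&=\min_{p\in\mathbb R}B^p_tf(y).\end{aligned}$$

For $v=e^u$ we have $v\,(\eta^V\partial_yu+H(p,\Delta u))=\mathcal A_tv_t+B^p_tv_t$. By Lemma 3.3, $\hat\phi$ is therefore the minimizer in $G_tv_t$, and (3.2) is equivalent to

$$\partial_tv+\mathcal A_tv_t+G_tv_t=0,\qquad v_T=1.\tag{3.5}$$

The next lemma is the key estimate. For $0<\varepsilon<1$, let $D_\varepsilon=\{f\in C^1_b(E):\varepsilon\le f\le1\}$.

LEMMA 3.4. *There is a constant $C=C(\varepsilon)$ such that, for all $t$ and all $f,\tilde f\in D_\varepsilon$, the minimizer in $G_tf$ is bounded by $C$, $G_tf\in C_b^1(E)$, and*

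$$-C\le G_tf\le0,\qquad\|G_tf\|_1\le C\|f\|_1,\qquad\|G_tf-G_t\tilde f\|_1\le C(1+\|f\|_1)\|f-\tilde f\|_1.$$

*If $v$ is continuous and $v_t\in D_\varepsilon$ for all $t$, then $G_tv_t(y)$ is continuous in $(t,y)$.*

PROOF. We drop the index $t$. For $|p|\le K$ and any $f\in C^1_b(E)$,

$$\|B^pf\|_j+\|\partial_pB^pf\|_j\le C_K\|f\|_j,\qquad j=0,1.\tag{3.6}$$

For $j=0$ this is immediate. For $j=1$, the $y$-derivative of the integrand in $B^pf$ is

$$p\,\partial_yW^M\big[e^{pW^M}f(y+W^V)-f(y)\big]+(e^{pW^M}-1)(1+\partial_yW^V)f'(y+W^V)-pW^Mf'(y).$$

This expression and its $p$-derivative are $O(\chi\|f\|_1)$, which proves (3.6).

For $f\in D_\varepsilon$ we have $\partial_p^2B^pf\ge\theta:=\varepsilon\inf(\sigma^M)^2>0$. Hence there is a unique minimizer $p_f(y)$, and

$$\theta\,|p-p_f(y)|\le|\partial_pB^pf(y)|\qquad\text{for all }p.$$

Taking $p=0$ gives $|p_f|\le K$, with $K$ depending only on $\varepsilon$. Taking $p=p_{\tilde f}(y)$, where $\partial_pB^p\tilde f(y)$ vanishes, gives

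$$\theta\,\|p_f-p_{\tilde f}\|_0\le C_K\|f-\tilde f\|_0.\tag{3.7}$$

By the implicit function theorem $p_f$ is $C^1$. Since $\partial_pB^pf=0$ at $p_f$, the chain rule yields

$$\partial_y^jGf=(\partial_y^jB^pf)\big|_{p=p_f},\qquad j=0,1.$$

Together with (3.6) and $B^0f=0$, this proves the first two estimates. The third follows from (3.6), (3.7) and

$$\partial_y^j(Gf-G\tilde f)=\int_{p_{\tilde f}}^{p_f}\partial_y^j\partial_pB^pf\,dp+\big(\partial_y^jB^p(f-\tilde f)\big)\big|_{p=p_{\tilde f}}.$$

Finally, $G_tv_t(y)$ is the minimum over $|p|\le K$ of a continuous function of $(p,t,y)$. □

Let $V^{t,y}$ be the factor process started from $y$ at time $t$, and put $P_{t,s}f(y)=\mathbb E[f(V^{t,y}_s)]$. For $v\in C_b^{1,1}$, Dynkin's formula reads

$$v_t=P_{t,r}v_r-\int_t^rP_{t,s}(\partial_sv_s+\mathcal A_sv_s)\,ds.\tag{3.8}$$

We also need its familiar converse, which is proved in the Appendix.

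LEMMA 3.5. *There is a constant $\Lambda\ge1$ such that $P_{t,s}$ maps $C_b^1(E)$ into itself with $\|P_{t,s}f\|_1\le\Lambda\|f\|_1$. Let $f\in C_b^1(E)$, and let $h$ be continuous on $[r_0,r]\times E$ with $h_s$ bounded in $C_b^1(E)$. Then*

$$v_t=P_{t,r}f+\int_t^rP_{t,s}h_s\,ds$$

*belongs to $C_b^{1,1}([r_0,r]\times E)$ and satisfies $\partial_tv+\mathcal A_tv_t+h=0$.*

THEOREM 3.6. *Under Assumption 3.1, problem (3.2) has a unique solution $u\in C^{1,1}_b([0,T]\times E)$. It satisfies*

$$u(t,y)=\int_t^Tg^{\hat V^{t,y}_s}(s,u_s)\,ds,\qquad\text{where } d\hat V^{t,y}_s=\eta^V(s,\hat V^{t,y}_s)\,ds,\quad\hat V^{t,y}_t=y.\tag{3.9}$$

*Moreover, $\hat\phi$, $\sigma^L$, $W^L$ and $\int|W^L|\,d\nu$ are bounded.*

PROOF. Put $k=\frac12\sup(\eta^M/\sigma^M)^2$ and $\varepsilon=\frac12e^{-kT}$, and take $C$ from Lemma 3.4.

*Step 1. If $u\in C_b^{1,1}$ solves (3.2) on $[r,T]\times E$, then $v=e^u$ satisfies $2\varepsilon\le v\le1$.* Since $B^0_t=0$, (3.5) gives $\partial_tv+\mathcal A_tv_t\ge0$. So $v\le1$ by (3.8). The inequality $e^z-1\ge z$ gives $H(p,\Delta u)\ge\int\Delta u\,d\nu_t-k$, and hence $\partial_tu+\mathcal A_tu_t\le k$. So $u\ge-kT$, again by (3.8).

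*Step 2. For $f\in C_b^1(E)$ with $2\varepsilon\le f\le1$, the equation in (3.5) has a solution with $v_r=f$ on $J=[(r-\varepsilon/C)^+,r]$.* Let $\mathcal K$ be the set of continuous functions $v$ on $J\times E$ with

$$v_t\in D_\varepsilon,\qquad\|v_t\|_1\le\Lambda\|f\|_1e^{\Lambda C(r-t)}\qquad(t\in J).$$

It contains $f$ and is complete for the distance $\sup_t\|v_t-\tilde v_t\|_1$. Define

$$(\Phi v)_t=P_{t,r}f+\int_t^rP_{t,s}G_sv_s\,ds.$$

By Lemmas 3.4 and 3.5, $\Phi$ maps $\mathcal K$ into itself. Indeed, $-C\le G_sv_s\le0$ gives $\varepsilon\le\Phi v\le1$, and

$$\|(\Phi v)_t\|_1\le\Lambda\|f\|_1+\Lambda C\int_t^r\|v_s\|_1\,ds\le\Lambda\|f\|_1e^{\Lambda C(r-t)}.$$

Since $\mathcal K$ is bounded, the same lemmas give a constant $C'$ with

$$\|(\Phi v)_t-(\Phi\tilde v)_t\|_1\le C'\int_t^r\|v_s-\tilde v_s\|_1\,ds.\tag{3.10}$$

Thus a power of $\Phi$ is a contraction, and $\Phi$ has a fixed point. By Lemma 3.5 it is a $C_b^{1,1}$ solution.

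*Step 3. Conclusion.* Apply Step 2 with $r=T$ and $f=1$. By Step 1 we can restart at the left endpoint of $J$. The step length $\varepsilon/C$ never changes, so finitely many steps reach $t=0$. The equation shows that $\partial_tv$ is continuous at the junctions. Hence $u=\log v$ solves (3.2).

For any two solutions, Step 1 and (3.8) show that their exponentials take values in $D_\varepsilon$ and satisfy $v=\Phi v$ on $[0,T]$, with $r=T$ and $f=1$. They coincide by the estimate (3.10) and Gronwall's lemma.

Formula (3.9) is the chain rule along $\hat V^{t,y}$. Lemma 3.4 bounds $\hat\phi$, and (3.3) then shows that $\sigma^L$ is bounded and $W^L=O(\chi)$. □

We turn to the MEMM, evaluating functions of $(t,y)$ at $(t,V_{t-})$. Let $p$ be a bounded predictable process. Let $\delta$ be a predictable function, bounded from above, with $\int(1\wedge|\delta|)\,d\nu$ bounded. Put

$$N^{p,\delta}=\int p\sigma^M\,dY^c+(e^{\delta+pW^M}-1)*(\mu_Y-\nu_Y).$$

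All jumps here are summable, so the formula for the stochastic exponential gives

$$\log\mathcal E(N^{p,\delta})=\int p\,dR+\delta*\mu_Y-\int H(p,\delta)\,dt.\tag{3.11}$$

THEOREM 3.7. *The process*

$$Z=\mathcal E(N),\qquad N=\int(\sigma^L-\hat\lambda\sigma^M)\,dY^c+(W^L-\hat\lambda W^M)*(\mu_Y-\nu_Y),\tag{3.12}$$

*is the density process of the MEMM in each of the following cases.*

(i) *Assumption 3.1 holds and $(\hat\phi,W^L,\sigma^L)$ is the triplet of Theorem 3.6. In this case the minimal entropy is $-u(0,V_0)$, and*

$$\log Z_t=-u(0,V_0)+\int_0^t\hat\phi\,dR+u(t,V_t).\tag{3.13}$$

(ii) *The functions $\eta^M,\sigma^M,1/\sigma^M,W^M$ and $\int|W^M|\,d\nu$ are bounded, and $(\hat\phi,W^L,\sigma^L)$ is any bounded predictable triplet, with $\int|W^L|\,d\nu$ bounded, that satisfies (3.4) and $Z_T=\exp(c+\int_0^T\hat\phi\,dR)$ for a constant $c$.*

Case (ii) is the form in which [13, Theorem 3.9] is stated. Equation (2.5) there is the condition on $Z_T$ written out, and boundedness of $W^L$ is used there in the same sense.

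PROOF. We have $ZS=S_0\mathcal E(N+R+[N,R])$. The drift rate of $R+[N,R]$ is

$$\eta^M+\sigma^M(\sigma^L-\hat\lambda\sigma^M)+\int W^M(W^L-\hat\lambda W^M)\,d\nu_t,$$

which vanishes by (3.4) and the definition of $\hat\lambda$. So $ZS$ is a local martingale. Moreover, $X=\int\hat\phi\,dR=\int(\hat\phi/S_-)\,dS$ has a locally bounded integrand. By Lemma 2.1 it suffices to show that $\log Z=c+X+U$ with $U$ bounded and $U_T=0$.

(i) By (3.3), $N=N^{\hat\phi,\Delta u}$. The chain rule, (3.2) and Lemma 3.3 give

$$u(t,V_t)-u(0,V_0)=(\Delta u*\mu_Y)_t-\int_0^tH(\hat\phi,\Delta u)\,ds.$$

Thus (3.11) is (3.13), and we take $U_t=u(t,V_t)$.

(ii) Both $N$ and $N^{\hat\phi,0}$ have bounded jumps, and their predictable brackets grow at a bounded rate. By Gronwall's lemma their stochastic exponentials are square-integrable martingales. In particular $Z>0$, and $U=\log Z-c-X$ satisfies

$$e^{U_t}=\mathbb E[e^{X_T-X_t}\mid\mathcal F_t].$$

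By (3.11), $e^X=\mathcal E(N^{\hat\phi,0})\exp\int H(\hat\phi,0)\,dt$. Therefore $|U|\le T\sup|H(\hat\phi,0)|<\infty$. □

## 4. The MEMM in particular models.

### 4.1. *Deterministic or orthogonal volatility.*

If $W^V=0$, then $\Delta u=0$ and $\hat\phi$ solves $\partial_pH(\hat\phi,0)=0$. This is the equation known from geometric Lévy models [7]. If $W^M=0$, then $\hat\phi=-\hat\lambda$ and $G_tf=-\frac12(\eta^M/\sigma^M)^2f$. In that case (3.5) is the linear equation of [4] and [13, Section 4.2].

### 4.2. *The BN–S model with leverage.*

Let $m=1$, and let $\nu$ be any measure on $(0,\infty)$ with $\int(1\wedge x)\,d\nu<\infty$; the customary time change is absorbed in $\nu$. For $\mu,\beta\in\mathbb R$, $\lambda>0$, $\rho\le0$ and $\sigma_0^2>0$, the model is

$$d\log S_t=(\mu+\beta\sigma_t^2)\,dt+\sigma_t\,dY^c_t+d(\rho x*\mu_Y)_t,\qquad d\sigma_t^2=-\lambda\sigma_t^2\,dt+d(x*\mu_Y)_t.$$

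Put $w(x)=e^{\rho x}-1$, $a=\mu+\int w\,d\nu$ and $\kappa=\beta+\frac12$. As in [13], take $V_t=e^{\lambda t}\sigma_t^2$ and $E=[\sigma_0^2,\infty)$. Then (3.1) holds with

$$\sigma^M=\sqrt{e^{-\lambda t}y},\qquad\eta^M=a+\kappa(\sigma^M)^2,\qquad W^M=w,\qquad\eta^V=0,\qquad W^V=e^{\lambda t}x.$$

The following result contains [13, Corollary 4.5 and Theorem 4.6]. It drops both the exponential moment condition (4.8) and the positivity of $\hat\lambda$ assumed there.

COROLLARY 4.1. *In the BN–S model, (3.2) has a classical solution $u$ with $\Delta u$ bounded from above, and (3.12) is the density process of the MEMM.*

PROOF. *Step 1. Reduction to bounded coefficients.* Set

$$\ell(t)=\frac{\kappa^2}2\int_t^Te^{-\lambda s}\,ds,\qquad\bar m(t,x)=e^{-\kappa w(x)-\ell(t)e^{\lambda t}x},\qquad b(t)=-\kappa a+\int(\bar m-1+\kappa w)\,d\nu.$$

Both $w$ and $\bar m-1$ are $O(1\wedge x)$, so $b$ is continuous. Keep $E,\eta^V,W^V$, and replace the other data by

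$$\bar\nu_t=\bar m(t,\cdot)\nu,\qquad\bar\sigma^M=1,\qquad\bar W^M=\frac w{\sigma^M},\qquad\bar\eta^M=\frac{a+\int w(\bar m-1)\,d\nu}{\sigma^M}.$$

These satisfy Assumption 3.1, because $1/\sigma^M$ and its $y$-derivative are bounded. Let $\bar u$ be the solution given by Theorem 3.6, and let $\bar H$ and $\bar\phi$ be the corresponding function $H$ and its bounded minimizer. Define

$$u(t,y)=\bar u(t,y)-\ell(t)y+\int_t^Tb(s)\,ds.$$

Then $\Delta u=\Delta\bar u-\ell(t)e^{\lambda t}x$ is bounded from above and is $O(x)$. Completing the square gives, for every $q\in\mathbb R$,

$$H\big(-\kappa+q/\sigma^M,\Delta u\big)=\bar H(q,\Delta\bar u)-\tfrac12\kappa^2e^{-\lambda t}y+b(t).$$

Minimizing over $q$, we find $\partial_tu+\min H=\partial_t\bar u+\min\bar H=0$. So $u$ solves (3.2), and $\hat\phi=-\kappa+\bar\phi/\sigma^M$ is bounded.

*Step 2. Verification.* The computations in the proof of Theorem 3.7 show again that $ZS$ is a local martingale and that (3.13) holds. The process $U_t=u(t,V_t)$ is bounded from above. Since $V$ is increasing,

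$$|U_t|\le\mathrm{const}+\ell(t)V_t\le\mathrm{const}+\frac{\kappa^2}2\int_0^T\sigma_s^2\,ds.$$

Let $Q\in\mathcal M$ have finite entropy, and put $\tau_n=\inf\{t:|R_t|\ge n\}\wedge T$. Then $R^{\tau_n}$ is a bounded $Q$-martingale. Since $H(-\kappa,0)=b(T)-\frac12\kappa^2(\sigma^M)^2$, formula (3.11) and inequality (2.1) with $\xi=\mathcal E(N^{-\kappa,0})_{\tau_n}$ give

$$\mathbb E_Q\Big[\frac{\kappa^2}2\int_0^{\tau_n}\sigma_s^2\,ds\Big]\le I(Q,P)+T|b(T)|.$$

Letting $n\to\infty$ shows that $\sup_t|U_t|\in L^1(Q)$, and Lemma 2.1 applies. □

## APPENDIX

PROOF OF LEMMA 3.5. If the jumps with $|x|\le1/n$ are removed, the equation for $V$ can be solved in $E$ from one jump to the next. By item 3 of Assumption 3.1 and Gronwall's lemma, these solutions converge to a unique solution $V^{t,y}$. Uniqueness gives the flow and Markov properties.

Fix $t$ and $y,z\in E$. For $s>t$, let $\alpha_s$ and $\gamma_s(x)$ be the averages of $\partial_y\eta^V(s,\cdot)$ and $\partial_yW^V(s,\cdot,x)$ over the segment from $V^{t,y}_{s-}$ to $V^{t,z}_{s-}$. Let both vanish for $s\le t$. With $\Gamma=\Gamma^{t,y,z}=\int\alpha\,ds+\gamma*\mu_Y$, subtracting the two equations gives

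$$V^{t,z}_s-V^{t,y}_s=(z-y)\,\mathcal E(\Gamma)_s.$$

Write $|\Gamma|$ for the total variation on $[0,T]$. The product formula for $\mathcal E$ shows that

$$|\mathcal E(\Gamma)_s|\le e^{|\Gamma|},\qquad|\mathcal E(\Gamma)_s-\mathcal E(\tilde\Gamma)_s|\le|\Gamma-\tilde\Gamma|\,e^{|\Gamma|+|\tilde\Gamma|}.\tag{A.1}$$

The quantities $\alpha$, $\gamma$ and $\int|\gamma|\,d\nu$ are uniformly bounded, and $\exp\{2|\gamma|*\mu_Y-(e^{2|\gamma|}-1)*\nu_Y\}$ is a positive local martingale. Hence $\mathbb E[e^{2|\Gamma|}]\le\Lambda^2$ for a constant $\Lambda\ge1$. The equation for $V$ also gives

$$\mathbb E\big[1\wedge|V^{t,y}_s-y|\big]\le C(s-t).\tag{A.2}$$

Conditioning at time $t'$, we obtain

$$\mathbb E\big[1\wedge|V^{t,y}_s-V^{t',z}_s|\big]\le\Lambda\big(C(t'-t)+|y-z|\big),\qquad t\le t'\le s.$$

So $V^{t,y}_s$ is continuous in probability in $(t,y)$. Bounded convergence, with item 3 for the small jumps, then gives $\mathbb E|\Gamma^{t',y',z'}-\Gamma^{t,y,z}|\to0$ as $(t',y',z')\to(t,y,z)$. By (A.1), $\mathcal E(\Gamma^{t,y,z})_s$ is continuous in probability and bounded in $L^2$. Consequently, the right-hand side of

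$$\frac{P_{t,s}f(z)-P_{t,s}f(y)}{z-y}=\mathbb E\Big[\mathcal E(\Gamma)_s\int_0^1f'\big(qV^{t,z}_s+(1-q)V^{t,y}_s\big)\,dq\Big]$$

is bounded by $\Lambda\|f'\|_0$ and continuous in $(t,y,z)$, including at $z=y$. This proves the first assertion. By dominated convergence it also shows that $v$ and $\partial_yv$ are bounded and continuous.

For $t<t'$, the Markov property and (3.8), applied to the fixed function $v_{t'}$, give

$$v_t-v_{t'}=\int_t^{t'}P_{t,s}(\mathcal A_sv_{t'}+h_s)\,ds.$$

The function $(\mathcal A_sv_{t'}+h_s)(y)$ is bounded and continuous in $(s,t',y)$. Divide by $t'-t$ and let $t'\downarrow t$ or $t\uparrow t'$. By (A.2) we obtain $\partial_tv=-\mathcal A_tv_t-h$, which is bounded and continuous. □

EXAMPLES FOR REMARK 3.2. These are not used in the proofs above. Take $E=[0,1]$, $m=1$, $\sigma^M=1$ and $\eta^V=0$.

1. *Continuity of the derivatives.* If $W^M=W^V=0$ and $\eta^M=\eta^M(y)>0$, then $u=-\frac12(T-t)\eta^M(y)^2$. This is $C^1$ only if $\eta^M$ is.

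2. *Uniform integrability.* Let $\eta^M=1$, $W^V=0$, $\nu=\sum_{n\ge1}2^n\delta_{2^{-n}}$ and $W^M=x\psi(y/x)$, where $\psi\ge0$ is a nonzero smooth function supported in $(1,2)$. Then $\int W^M\,d\nu$ and $\partial_yW^M$ are bounded, and $u=(T-t)\min_pH(p,0)$. The minimizer tends to $-1$ as $y\to0$, so $\partial_yu(0,2^{-n}z)\to T\psi(z)\psi'(z)$ for $z\in[1,2]$. Hence $\partial_yu(0,\cdot)$ has no limit at $0$.

3. *Integrability of $\partial_yW^V$.* Let $\nu$ be an infinite measure on $(0,1)$ with $\int x\,d\nu<\infty$. Let $W^M=0$, $(\eta^M)^2=4-2y$ and $W^V=(1-y)xy/(x+y)$. Then $0\le W^V\le x$ and $\partial_yW^V$ is bounded. If $u\in C_b^{1,1}$ were a solution, $F=e^{u+2(T-t)}$ would solve $\partial_tF+\mathcal AF+yF=0$. This would give $F(0,0)=1$ and, for $y>0$,
$$F(0,y)=\mathbb E\exp\int_0^TV_s^{0,y}\,ds\ge1+\mathbb E\int_0^TV_s^{0,y}\,ds.$$
A jump of size $x$ nearly doubles $V$ when $V$ is much smaller than $x$, and infinitely many jumps occur before any $s>0$. So $V^{0,y}_s/y\to\infty$ as $y\downarrow0$. Fatou's lemma gives $\partial_yF(0,0)=\infty$, a contradiction.
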